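# A short proof that asynchronous tatonnement converges in CES and Leontief Fisher markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheung and Cole proved, by an amortized analysis, that asynchronous tatonnement converges linearly in CES Fisher markets and converges in Leontief Fisher markets. We give a short, self-contained proof that allows a larger step size. It rests on one lemma: in a weighted sum of squares, the errors caused by asynchrony are at most half the excess demands that the sellers observe. A supplement shows that the prices converge to a single point even when the equilibrium is not unique.

## 1. Setting and results

### The market

There are $n$ goods, each in unit supply. Buyer $i$ has a budget $e_i>0$ and a CES utility with parameter $\rho_i\in[-\infty,1)$. Put

$$\sigma_i=\frac1{1-\rho_i},\qquad E=\max\{1,\max_i\sigma_i\}.$$

Leontief buyers have $\sigma_i=0$, complementary-CES buyers have $0<\sigma_i\le1$, and substitute-CES buyers have $\sigma_i\ge1$.

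At prices $p>0$, buyer $i$ demands $x_{ij}=e_is_{ij}/p_j$ units of good $j$, where her spending shares are given by the standard formula

$$s_{ij}(p)=\frac{a_{ij}\,p_j^{1-\sigma_i}}{\sum_k a_{ik}\,p_k^{1-\sigma_i}},\qquad a_{ij}\ge0,\quad \sum_j a_{ij}=1. \tag{1}$$

For the utility $(\sum_j\alpha_jx_j^{\rho_i})^{1/\rho_i}$, the weights are $a_{ij}\propto\alpha_j^{\sigma_i}$. For $\min_j x_j/\alpha_j$ and $\prod_jx_j^{\alpha_j}$, they are $a_{ij}\propto\alpha_j$.

The excess demand is $z_j=\sum_ix_{ij}-1$. An *equilibrium* is a vector $p\ge0$ at which the buyers have optimal bundles with $z_j\le0$ and $p_jz_j=0$ for all $j$. A Leontief buyer's bundle $x_{ij}=e_ia_{ij}/\sum_ka_{ik}p_k$ remains optimal when some prices vanish, provided the denominator is positive.

Buyer $i$ *wants* good $j$ if $a_{ij}>0$. We assume that every good is wanted. This loses nothing: under the dynamics below, the price of an unwanted good decays geometrically to its equilibrium value $0$ and affects nothing else.

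Following Cheung, Cole and Devanur [7], we measure progress by

$$\phi(p)=\sum_jp_j-\sum_ie_i\log c_i(p),\qquad c_i(p)=\Big(\sum_ka_{ik}\,p_k^{1-\sigma_i}\Big)^{1/(1-\sigma_i)},$$

where $c_i(p)=\prod_kp_k^{a_{ik}}$ if $\sigma_i=1$. Write $\phi^*=\inf_{p>0}\phi(p)$.

### The dynamics

The initial prices $p(0)$ are positive. Each good is updated at its own increasing sequence of times, which tends to infinity. An update of good $j$ at time $t$ is

$$p_j\leftarrow p_j\big(1+\lambda h\min\{\tilde z,1\}\big). \tag{2}$$

Here $h\in(0,1]$ is the time since the previous update of good $j$, or since time $0$ for its first update. The observation $\tilde z$ is any number between the minimum and maximum of $z_j$ during $(t-h,t)$. The schedule and the observations may be adversarial. We write $p(t)$ for the prices after all updates at times $\le t$.

### Known results

Asynchronous tatonnement was introduced by Cole and Fleischer [9]. Cheung and Cole [6, Theorems 1 and 2] proved that rule (2)

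- converges linearly in complementary-CES markets if $\lambda\le1/25.5$;
- converges linearly in all CES markets without Leontief buyers if $\lambda\le1/(26E)$;
- converges in Leontief markets if $\lambda\le1/25.5$. Their proof shows that every limit point is an equilibrium, and gives no rate.

Earlier versions of this work are [4, 5]. The first of these allows $\lambda\le1/23.46$ in complementary-CES and Leontief markets. The authors describe the proof in [6] as considerably simpler than the one in [4], and I know of no simpler proof since. For synchronous tatonnement in Leontief markets, with other step rules, an $O(1/t)$ rate is known [7, 10].

### What is new

The main contribution is a short proof of the following theorem. It contains all three statements above, since $E=1$ in complementary-CES and Leontief markets.

**Theorem 1.** *Let $0<\lambda\le 1/(16E)$.*

*(a) If no buyer is Leontief, there is a unique equilibrium $p^*$, and*

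$$\|p(t)-p^*\|^2+\phi(p(t))-\phi^*\le C\theta^t\,\big(\phi(p(0))-\phi^*\big).$$

*The constants $C$ and $\theta<1$ depend only on the market, $\lambda$ and $p(0)$.*

*(b) For any mixture of CES and Leontief buyers, the prices are bounded, the excess demands converge, and every limit point of $p(t)$ is an equilibrium.*

The complete proof is in Sections 2–4. Section 5 adds the following strengthening, which is not needed for Theorem 1.

**Theorem 2.** *In the setting of Theorem 1(b), $p(t)$ converges to a single equilibrium, and $\phi(p(t))-\phi^*=O(t^{-2})$. The implied constant may depend on the run.*

### Comparison and credit

The proof in [6] adds to $\phi$ an "amortization bank" built from Lipschitz constants over future time windows. It proves that the resulting potential is monotone, proves a second inequality over time windows using hypothetical updates, and tunes three constants. It also imports a smoothness inequality from [3], price bounds and strong convexity from [7], and uniqueness of Leontief equilibrium demands from [8].

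The proof here has no bank, monotone potential, hypothetical updates or tuned constants, and it imports none of those results. One lemma handles asynchrony for all the markets at once.

Several ideas are borrowed. Summing delay errors over a whole run is classical for asynchronous methods with globally Lipschitz gradients [2, §7.5], and Tseng [11] obtained linear rates in that setting. The price-weighted Cauchy–Schwarz step, and the use of budgets to bound row sums of the Hessian, appear in [6]. Step 5 below shortens the "pseudo-equilibrium" argument of [6]. Section 5 follows Łojasiewicz's finite-length method, as used in [1], and proves the required inequality directly.

## 2. The Hessian

Differentiation gives $p_j\partial_j\log c_i=s_{ij}$ and $p_k\partial_ks_{ij}=(1-\sigma_i)s_{ij}(\mathbf 1_{j=k}-s_{ik})$. Hence $\nabla\phi=-z$, and

$$p_jp_k\,\partial_j\partial_k\phi=\sum_ie_i\big[\sigma_is_{ij}\mathbf 1_{j=k}+(1-\sigma_i)s_{ij}s_{ik}\big]. \tag{3}$$

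The quadratic form of the $i$-th bracket at a vector $y$ is

$$\sigma_i\sum_js_{ij}(y_j-\bar y)^2+\bar y^2,\qquad\text{where }\bar y=\sum_js_{ij}y_j .$$

So $\phi$ is convex. If $\sigma_i>0$, this form vanishes only when $y_j=0$ for every good that $i$ wants. Thus $\nabla^2\phi$ is positive definite if no buyer is Leontief.

Let $M_{jk}(p)$ be the right side of (3) with $1-\sigma_i$ replaced by $|1-\sigma_i|$. The matrix $M$ is symmetric, and $p_jp_k|\partial_kz_j|\le M_{jk}$. Since $\sigma_i$ and $|1-\sigma_i|$ are at most $E$, it has two further properties.

**(M1)** Its row sums satisfy $\sum_kM_{jk}\le2E\sum_ie_is_{ij}=2Ep_j(1+z_j)\le4Ep_j\max\{1,z_j\}$.

**(M2)** If every price changes by a factor of at most $r\ge1$, up or down, then $M_{jk}$ changes by a factor of at most $r^{4E}$. Indeed, by (1), each share changes by a factor of at most $r^{2E}$.

## 3. The key lemma

Number the updates $u=1,2,\dots$ in time order, breaking ties arbitrarily. Let $p^u$ be the prices after update $u$, with $p^0=p(0)$.

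Update $u$ changes good $j_u$ at time $t_u$, using elapsed time $h_u$ and observation $\tilde z_u$. Let $\pi_u$ be the price of that good just before the update, and put

$$b_u=\max\{1,\tilde z_u\},\qquad v_u=\frac{\tilde z_u}{b_u}\in[-1,1],\qquad g_u=\frac{\lambda h_u\pi_u}{b_u}.$$

By (2), the price changes by $\Delta_u=\lambda h_u\pi_uv_u=g_u\tilde z_u$. So $g_u$ is the effective step size.

The intervals $I_u=(t_u-h_u,t_u]$ belonging to any one good partition $(0,\infty)$. Let

$$N_u=\{w\le u:\ t_w\in I_u\}.$$

This is a block of consecutive updates ending with $u$. Let $S_w$ be the segment from $p^{w-1}$ to $p^w$, and let $P_u=\bigcup_{w\in N_u}S_w$ be the path traced by the block. Define the error

$$\omega_u=\max_{P_u}z_{j_u}-\min_{P_u}z_{j_u}.$$

The part of $P_u$ up to $p^{u-1}$ contains $p(s)$ for every $s$ in the interior of $I_u$. On this part, good $j_u$ has price $\pi_u$. By the intermediate value theorem, there is a point $q^u\in P_u$ with

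$$q^u_{j_u}=\pi_u,\qquad z_{j_u}(q^u)=\tilde z_u. \tag{4}$$

**Lemma.** *Let $U$ be a finite set of updates and $N(U)=\bigcup_{u\in U}N_u$. Then*

$$\sum_{u\in U}g_u\omega_u^2\le\frac12\sum_{w\in N(U)}g_w\tilde z_w^2 .$$

**Proof.** We use two facts about the schedule.

1. Fix $u$. The updates $w\in N_u$ of any one good have $\sum h_w\le2$, because their intervals are disjoint and lie in $(t_u-2,t_u]$.
2. Fix $w$. Each good has at most one update $u$ with $w\in N_u$, because only one of its intervals contains $t_w$.

Update $w$ changes a price by a factor of at most $(1-\lambda h_w)^{-1}\le(1-\lambda)^{-h_w}$. So, by Fact 1, any two points of $P_u$ agree in each coordinate up to a factor $(1-\lambda)^{-2}$.

For $w\in N_u$, write $j=j_u$ and $k=j_w$, and set

$$m_{uw}=\pi_u\pi_w\max_{S_w}|\partial_kz_j|.$$

Every $\xi\in S_w$ lies on both $P_u$ and $P_w$, and satisfies $\xi_j\ge(1-\lambda)\pi_u$ and $\xi_k\ge(1-\lambda)\pi_w$. Hence (M2) gives

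$$m_{uw}\le(1-\lambda)^{-2-8E}M_{jk}(q)\le2M_{jk}(q)\qquad\text{for both }q=q^u\text{ and }q=q^w.$$

Here we used $(1-\lambda)^{-10E}\le(1-E\lambda)^{-10}\le(16/15)^{10}<2$.

Now apply (M1) and (4). Using $q^u$ and Fact 1 for the first sum, and $q^w$, Fact 2 and the symmetry of $M$ for the second, we get

$$\sum_{w\in N_u}h_wm_{uw}\le16E\,\pi_ub_u,\qquad \sum_{u:\,w\in N_u}h_um_{uw}\le8E\,\pi_wb_w. \tag{5}$$

Adding the variations of $z_{j_u}$ over the segments of $P_u$ gives $\pi_u\omega_u\le\lambda\sum_{w\in N_u}h_wm_{uw}|v_w|$. By Cauchy–Schwarz and the first bound in (5),

$$g_u\omega_u^2=\frac{\lambda h_u}{\pi_ub_u}(\pi_u\omega_u)^2\le16E\lambda^3\sum_{w\in N_u}h_um_{uw}\,h_wv_w^2 .$$

Sum over $u\in U$ and use the second bound in (5):

$$\sum_{u\in U}g_u\omega_u^2\le128E^2\lambda^3\sum_{w\in N(U)}\pi_wb_wh_wv_w^2=128E^2\lambda^2\sum_{w\in N(U)}g_w\tilde z_w^2 .$$

Finally, $128E^2\lambda^2\le\frac12$. ∎

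## 4. Proof of Theorem 1

### Step 1: Descent

By the mean value theorem, there is $\xi_u\in S_u$ with

$$\phi(p^{u-1})-\phi(p^u)=g_u\tilde z_u\,z_{j_u}(\xi_u)\ge\tfrac12g_u(\tilde z_u^2-\omega_u^2). \tag{6}$$

The inequality follows from $2ab\ge a^2-(a-b)^2$ and $|z_{j_u}(\xi_u)-\tilde z_u|\le\omega_u$.

Let $t\ge0$, and let $p^r$ be $p(t)$ or any later iterate. Summing (6) and applying the Lemma gives

$$\phi(p(t))-\phi(p^r)\ \ge\ \frac12\sum_{u\le r,\ t_u>t}g_u\tilde z_u^2\ -\ \frac14\sum_{u\le r,\ t_u>t-1}g_u\tilde z_u^2 . \tag{7}$$

For $t=0$ the two sums coincide. So all iterates, and hence all points $q^u$, lie in the convex set $L=\{p>0:\phi(p)\le\phi(p^0)\}$.

### Step 2: The prices stay in a compact set

Since $c_i(p)\le\|p\|_1$, we have $\phi(p)\ge\|p\|_1-(\sum_ie_i)\log\|p\|_1$. Therefore $\phi^*$ is finite, and the prices and all the $c_i$ are bounded above on $L$. The inequality $\phi\le\phi(p^0)$ then also bounds each $c_i$ away from $0$ on $L$.

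Suppose good $j$ is wanted by a buyer $i$ with $\sigma_i>0$. Her demand is $x_{ij}=e_ia_{ij}c_i^{\sigma_i-1}p_j^{-\sigma_i}$. So there is $\varepsilon>0$, common to all such goods, for which $z_j>0$ at every point of $L$ with $p_j<\varepsilon$. By (4), such a price is never lowered while it is below $\varepsilon$. It therefore stays at least

$$\delta=\min\{(1-\lambda)\varepsilon,\ \min_kp^0_k\}.$$

Let $B$ be the closure of the set of $p\in L$ with $p_j\ge\delta$ for all such goods. The set $B$ is compact and convex, is independent of the schedule, and contains all $p^u$ and $q^u$.

The function $\phi$ extends smoothly to a neighbourhood of $B$. Indeed, a Leontief buyer's $c_i$ is linear and positive on $B$, and every other $c_i$ involves only prices that are at least $\delta$ on $B$. In particular $z$ is bounded on $B$, so $b_u\le Z$ for some constant $Z$.

### Step 3: Two inequalities for the tail

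Define

$$R(t)=\sum_{t_u>t}g_u\tilde z_u^2,\qquad D(t)=R(t-1)-R(t+2),\qquad G(p)=\sum_jp_jz_j(p)^2 .$$

By (7) with $t=0$, we have $R(0)\le4(\phi(p^0)-\phi^*)$. So $R(t)$ decreases to $0$, and $D(t)\to0$.

Letting $r\to\infty$ in (7) gives $2R(s)-R(s-1)\le4(\phi(p(s))-\phi^*)$ for all $s\ge0$. For $s\in[t,t+1]$, the left side is at least $2R(t+2)-R(t-1)=R(t-1)-2D(t)$. Hence, for $t\ge0$,

$$R(t-1)\le2D(t)+4\int_t^{t+1}\big(\phi(p(s))-\phi^*\big)\,ds. \tag{8}$$

In the interior of $I_u$, good $j_u$ contributes at most $\pi_u(2\tilde z_u^2+2\omega_u^2)$ to $G(p(s))$. Also $h_u\pi_u\le Zg_u/\lambda$. A second application of the Lemma gives

$$\int_t^{t+1}G(p(s))\,ds\le\frac{2Z}{\lambda}\sum_{t<t_u\le t+2}g_u(\tilde z_u^2+\omega_u^2)\le\frac{3Z}{\lambda}D(t). \tag{9}$$

### Step 4: Part (a)

Suppose no buyer is Leontief. On $B$, all prices are at least $\delta$, and by compactness $\nabla^2\phi\succeq\mu I$ for some $\mu>0$.

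By (9) and compactness, $G$ has a zero $p^*\in B$. Then $z(p^*)=0$, so $p^*$ is an equilibrium and minimizes $\phi$. It is the only equilibrium, because a free good would have unbounded demand and $\phi$ is strictly convex on $p>0$.

For $p\in B$, strong convexity gives

$$\frac\mu2\|p-p^*\|^2\le\phi(p)-\phi^*\le\frac{\|z(p)\|^2}{2\mu}\le\frac{G(p)}{2\mu\delta}. \tag{10}$$

By (9) and (10), the integral in (8) is at most $A\,D(t)$, where $A=3Z/(2\lambda\mu\delta)$. So $R(t-1)\le(2+4A)D(t)$, that is,

$$R(t+2)\le\Big(1-\frac1{2+4A}\Big)R(t-1).$$

Thus $R$ decays geometrically from $R(-1)=R(0)\le4(\phi(p^0)-\phi^*)$.

By (7), $\phi(p(t+1))\le\phi(p(s))+\frac14R(t-1)$ for every $s\in[t,t+1]$. Averaging over $s$ gives

$$\phi(p(t+1))-\phi^*\le\big(A+\tfrac14\big)R(t-1).$$

During the first time unit we have $\phi\le\phi(p^0)$. Together with the first inequality in (10), these bounds prove (a).

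### Step 5: Part (b)

Since $g_u=O(h_u)$, Cauchy–Schwarz bounds the movement of the prices:

$$\sum_{t<t_u\le t'}|\Delta_u|\le\Big(\sum_{t<t_u\le t'}g_u\Big)^{1/2}R(t)^{1/2}=O\Big(\sqrt{(t'-t+1)R(t)}\Big). \tag{11}$$

So the movement in a time window of fixed length tends to $0$. If a subsequence of the $p^u$ tends to $p$, then along it $p(s)\to p$ uniformly for $s\in[t_u,t_u+1]$, and (9) gives $G(p)=0$. Thus every limit point satisfies $p_jz_j(p)=0$ for all $j$.

Let $p$ and $p'$ be limit points with the same support, and put $d=p'-p$. Then $d\cdot z(p)=d\cdot z(p')=0$. Also

$$z(p)-z(p')=Hd,\qquad H=\int_0^1\nabla^2\phi(p+sd)\,ds\succeq0 .$$

Hence $d^{\mathsf T}Hd=0$, so $Hd=0$ and $z(p)=z(p')$.

The bounded sequence $z(p^u)$ therefore has at most $2^n$ limit points. Its successive differences tend to $0$, so it converges to some $z^*$.

Suppose $z_j^*>0$. Then every late update of good $j$ multiplies its price by at least $1+ch_u$, for a fixed $c>0$. These $h_u$ sum to infinity, so the price is unbounded, contrary to Step 2. Hence $z^*\le0$, and every limit point is an equilibrium. ∎

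## 5. Supplement: proof of Theorem 2

Constants in this section may depend on the run. Every limit point $\bar p$ has $\phi(\bar p)=\phi^*$: it is an equilibrium, so convexity gives $\phi(p)\ge\phi(\bar p)-z(\bar p)\cdot p\ge\phi(\bar p)$ for all $p>0$.

We replace (10) by the following bound.

**Claim.** *For large $t$, we have $\phi(p(t))-\phi^*=O\big(G(p(t))^{2/3}\big)$.*

**Proof.** Write $p=p(t)$, $\eta=G(p)^{1/3}$ and $J=\{j:p_j>\eta\}$. By Step 5, $\eta\to0$. Since $p_jz_j(p)^2\le\eta^3$,

$$|z_j(p)|\le\eta\quad(j\in J),\qquad\quad p_j\le\eta\ \text{ and }\ p_j|z_j(p)|\le\eta^2\quad(j\notin J). \tag{12}$$

For large $t$, the set $J$ is one that recurs at arbitrarily late times. For each such set, fix a limit point $\bar p$ along those times. By (12), $\bar p_j=0$ for $j\notin J$, and $z_j(\bar p)=0$ for $j\in J$.

The kernel $K$ of $\nabla^2\phi$ is the same at all points of $B$. Indeed, it is the intersection of the kernels of the buyers' positive semidefinite terms. A Leontief buyer's term has kernel $\{d:\sum_ja_{ij}d_j=0\}$. By Section 2, any other buyer's kernel consists of the vectors that vanish on the goods she wants.

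Let $\mathbb R^J$ be the space of vectors supported on $J$, and let $V$ be the orthogonal complement of $K\cap\mathbb R^J$ in $\mathbb R^J$. By compactness, there is $\mu>0$ such that $d^{\mathsf T}\nabla^2\phi\,d\ge\mu\|d\|^2$ on $B$ for all $d\in V$.

Decompose $p-\bar p=d_0+d_1+d_2$, where $d_0\in K\cap\mathbb R^J$, $d_1\in V$, and $d_2$ is the part of $p$ outside $J$. Let $H$ be the average Hessian on the segment from $\bar p$ to $p$. Then

$$z(\bar p)-z(p)=H(d_1+d_2).$$

Taking the inner product with $d_0$ gives $d_0\cdot z(p)=0$. Taking it with $d_1$ and using (12) gives

$$\mu\|d_1\|^2\le d_1^{\mathsf T}Hd_1=-d_1\cdot z(p)-d_1^{\mathsf T}Hd_2=O(\eta\|d_1\|).$$

So $\|d_1\|=O(\eta)$. By convexity and (12),

$$\phi(p)-\phi(\bar p)\le-z(p)\cdot(d_1+d_2)=O(\eta^2).$$

There are finitely many sets $J$, so the constant is uniform in $t$. ∎

By the Claim, Jensen's inequality and (9), the integral in (8) is $O(D(t)^{2/3})$. Since $D(t)\to0$, it follows that $R(t-1)=O(D(t)^{2/3})$.

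Thus $r_k=R(3k)$ satisfies $r_k-r_{k+1}\ge c\,r_k^{3/2}$ for some $c>0$ and all large $k$. Unless $r_k$ is eventually $0$, convexity of $x^{-1/2}$ gives $r_{k+1}^{-1/2}\ge r_k^{-1/2}+c/2$. In either case $R(t)=O(t^{-2})$.

By (11), the prices move a total of $O(2^{-k/2})$ during $(2^k,2^{k+1}]$. This is summable, so $p(t)$ converges. Its limit is an equilibrium by Theorem 1(b).

Finally, the equality in (6) and the Lemma give

$$\phi(p(t))-\phi^*\le\sum_{t_u>t}g_u\big(\tfrac32\tilde z_u^2+\tfrac12\omega_u^2\big)\le2R(t-1)=O(t^{-2}).\qquad∎$$

## References

1. H. Attouch and J. Bolte. On the convergence of the proximal algorithm for nonsmooth functions involving analytic features. *Mathematical Programming* 116 (2009), 5–16.
2. D. P. Bertsekas and J. N. Tsitsiklis. *Parallel and Distributed Computation: Numerical Methods.* Prentice Hall, 1989.
3. Y. K. Cheung. *Analyzing Tatonnement Dynamics in Economic Markets.* PhD thesis, New York University, 2014.
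4. Y. K. Cheung and R. Cole. Amortized analysis on asynchronous gradient descent. arXiv:1412.0159, 2014.
5. Y. K. Cheung and R. Cole. A unified approach to analyzing asynchronous coordinate descent and tatonnement. arXiv:1612.09171, 2016.
6. Y. K. Cheung and R. Cole. Amortized analysis of asynchronous price dynamics. *ESA 2018*, LIPIcs 112, 18:1–18:15. arXiv:1806.10952.
7. Y. K. Cheung, R. Cole and N. Devanur. Tatonnement beyond gross substitutes? Gradient descent to the rescue. *STOC 2013*.
8. B. Codenotti and K. Varadarajan. Efficient computation of equilibrium prices for markets with Leontief utilities. *ICALP 2004*.
9. R. Cole and L. Fleischer. Fast-converging tatonnement algorithms for one-time and ongoing market problems. *STOC 2008*.
10. D. Goktas, J. Zhao and A. Greenwald. Tâtonnement in homothetic Fisher markets. arXiv:2306.04890, 2023.
11. P. Tseng. On the rate of convergence of a partially asynchronous gradient projection algorithm. *SIAM Journal on Optimization* 1 (1991), 603–619.
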